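\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\im}{{\rm i}}
\newcommand{\zz}{z^\mu\overline z^\nu}
\numberwithin{equation}{section}

\begin{document}

\title{On the Darboux and Birkhoff steps near solitons:\\ a proof by canonical slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

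\begin{abstract}
We give a short proof of Cuccagna's normal form theorem for semilinear Hamiltonian systems near a solitary wave, for Abelian symmetry groups with possibly unbounded generators. The Darboux coordinates come from an explicit formula, and the Birkhoff steps use only flows of smooth vector fields.
\end{abstract}

\section{Introduction}

Our purpose is to give a simpler proof of the main result of Cuccagna \cite[Theorems 6.4 and 6.5]{Cu}, restated below as Theorem \ref{th:main}. It concerns a Hamiltonian system with symmetries, such as the nonlinear Schr\"odinger equation (NLS), near a solitary wave. The linearization has discrete modes $z$ and a continuous mode $f$. The theorem provides canonical coordinates in which, up to a prescribed degree, all the terms of the Hamiltonian that are at most linear in $f$ are resonant. Effective Hamiltonians of this kind are the starting point of the Fermi Golden Rule arguments for asymptotic stability in \cite{BC,Cu2,Cu1,Ba}. As in \cite{Cu}, we are concerned only with their construction.

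The proofs in \cite{Cu1,Cu} and in Bambusi \cite{Ba} start from the modulation coordinates, make them canonical by Moser's method, and then apply Lie transforms. The same scheme is used later in \cite{BM,CC}. When the symmetries include translations, the vector fields involved are unbounded. So \cite{Cu} has to construct flows that lose derivatives, regularize them to justify their action on the symplectic form, and follow each term of the Hamiltonian through each flow, with a separate argument for the quadratic terms. The refined profiles of Cuccagna and Maeda \cite{CM} give a much simpler proof of asymptotic stability for the NLS, but they do so by avoiding the normal form theorem rather than proving it.

Here no unbounded vector field is integrated, apart from the given symmetry group. We deform a submanifold transversal to the group orbits, which we call a slice, and we fix the value of the momenta $\Pi$ only afterwards. There are two main points.

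First, suppose that in the coordinates $(p,R)$ of a slice the symplectic form is constant and does not involve $dp$. Then $R$ is a canonical coordinate on the reduced space, no matter how the constraint on $\Pi$ expresses $p$ in terms of $R$. A single identity, \eqref{eq:shear}, yields an explicit slice with this property and restores the property after each Birkhoff step.

Second, we normalize the action $E-\lambda\cdot\Pi$ instead of the energy $E$. Since solitary waves are critical points of the action, the dependence on $\Pi(f)$ behaves to leading order like the dependence on an external parameter (Lemma \ref{lem:passive}). This replaces the term by term analysis, and the quadratic step is then treated together with the others.

We owe several ideas to earlier work. Modelling the reduced space of \cite{MW} on a transversal section is the approach of \cite{Ba}. The treatment of the momenta of the remainder as independent variables, the class of maps \eqref{eq:adm}, and the solution of the homological equations by the implicit function theorem come from \cite{Ba,Cu1,Cu}. That a linear gauge condition gives explicit canonical variables is classical for collective coordinates, see Tomboulis \cite{To}, and it is used for plane waves on a torus in \cite{FGL}. The function $\beta$ of Lemma \ref{lem:flow} is the classical shift of the variable conjugate to a parameter of a canonical map. In finite dimensions, normal forms on a momentum level are obtained by a different method, using Dirac brackets, in \cite{LZ}.

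Our changes of variables are not the particular flows constructed in \cite{Cu}. They have the same form and yield the same conclusions, under a subset of the hypotheses; see Remarks \ref{rem:hyp} and \ref{rem:compare}. The proof uses no lemma of the papers above. Its tools are Taylor's formula, the implicit function theorem and the calculus of smooth flows in Banach spaces.

\section{Set up}\label{sec:setup}

\begin{itemize}
\item For $r\in\Z$, let $\Sigma_r$ be the space of $\R^{2N}$-valued distributions on $\R^3$ with
$\|u\|_r:=\|(1-\Delta+|x|^2)^{r/2}u\|_{L^2}<\infty$. The $L^2$ pairing $\langle\ ,\ \rangle$ is extended bilinearly to complex valued functions. Smooth means $C^\infty$.

\item $J$ is an invertible antisymmetric matrix, and $\Omega(X,Y):=\langle J^{-1}X,Y\rangle$.

\item The energy is
\[
E(u)=\tfrac12\langle\mathcal Du,u\rangle+E_P(u),\qquad E_P(u)=\int_{\R^3}F(u(x))\,dx .
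\]
Here $F$ is smooth, $F(\zeta)=O(|\zeta|^4)$ at $0$, and each derivative of $F$ of order at least $6$ is bounded.
\end{itemize}
The system is
\begin{equation}\label{eq:sys}
\dot u=J\nabla E(u).
\end{equation}
On its symmetries we assume the following.
\begin{itemize}
\item[(A1)] The operators $\mathcal D,\Diamond_1,\dots,\Diamond_{n_0}$ are selfadjoint in $L^2$. For some integer $\dd\ge2$ they are bounded from $\Sigma_r$ to $\Sigma_{r-\dd}$ for all $r$. The $\Diamond_j$ commute with each other and with $J$.
\item[(A2)] The group $T_\tau:=e^{J\tau\cdot\Diamond}$ is bounded on each $\Sigma_r$, $r\ge0$, locally uniformly in $\tau\in\R^{n_0}$, and $E\circ T_\tau=E$.
\end{itemize}
Each $T_\tau$ is orthogonal in $L^2$ and preserves $\Omega$ and the momenta $\Pi_j(u):=\frac12\langle\Diamond_ju,u\rangle$. By duality, density and Taylor's formula, the group is strongly continuous on every $\Sigma_r$, and
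\begin{equation}\label{eq:T}
\tau\mapsto T_\tau\quad\text{is $C^m$ with values in }B(\Sigma_r,\Sigma_{r-(m+1)\dd}).
\end{equation}

We also use a standard fact on composition operators. Let $r\ge2$, and let $g(y,\zeta)$ be smooth on $\R^{2N}\times\R^{2N}$ with $g(0,\zeta)=0$. Then
\begin{equation}\label{eq:nem}
(u,\zeta)\mapsto g(u(\cdot),\zeta)\quad\text{is smooth from $\Sigma_r\times\R^{2N}$ to $\Sigma_r$.}
\end{equation}
If $\partial_yg$ and all its derivatives are bounded, then each derivative of this map is bounded for $u$ in bounded sets, uniformly in $\zeta$. To see this, write $g=\widetilde g(y,\zeta)y$. Composition with $\widetilde g$ is smooth in the Banach algebra $\R\oplus H^r$, and this algebra acts by multiplication on $\Sigma_r=H^r\cap\langle x\rangle^{-r}L^2$. In particular $E$ is smooth on $\Sigma_\dd$, and $\nabla E:\Sigma_r\to\Sigma_{r-\dd}$ is smooth for $r\ge\dd$.

The solitary waves are as follows.
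\begin{itemize}
\item[(B1)] There is a smooth map $p\mapsto\Phi_p$ from an open set $\mathcal O\subset\R^{n_0}$ to the Schwartz space, with $\Pi(\Phi_p)=p$ and $\nabla E(\Phi_p)=\lambda(p)\cdot\Diamond\Phi_p$.
\item[(B2)] $\Omega(\partial_{p_i}\Phi_p,\partial_{p_j}\Phi_p)=0$ for all $i,j$.
\end{itemize}
Thus $\lambda(p)=\nabla_pE(\Phi_p)$, and $\Phi_p$ is a critical point of the \emph{action}
\[
\Ec_p:=E-\lambda(p)\cdot\Pi .
\]

\subsection{The linearization}

Set $L_p:=\nabla^2\Ec_p(\Phi_p)=\mathcal D+F''(\Phi_p)-\lambda(p)\cdot\Diamond$ and $\Hc_p:=JL_p$. From $\Pi(\Phi_p)=p$ and (A1) we get
\begin{equation}\label{eq:pair}
\Omega(J\Diamond_i\Phi_p,\partial_{p_j}\Phi_p)=\delta_{ij},\qquad
\Omega(J\Diamond_i\Phi_p,J\Diamond_j\Phi_p)=0 .
\end{equation}
So $\Omega$ is nondegenerate on the span $N_g(p)$ of the vectors $J\Diamond_j\Phi_p$ and $\partial_{p_j}\Phi_p$. Let $P(p)$ be the projection along $N_g(p)$ onto its $\Omega$-orthogonal complement. Then $1-P(p)$ has finite rank and a Schwartz kernel depending smoothly on $p$. Differentiating the equation in (B1), in $p$ and along the group, shows that $\Hc_p$ preserves $N_g(p)$. Being $\Omega$-antisymmetric, it commutes with $P(p)$.

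We fix $p_0\in\mathcal O$ and write $\Phi=\Phi_{p_0}$, $\Hc=\Hc_{p_0}$ and $X_r=P(p_0)\Sigma_r$. The form $\Omega$ identifies $X_r$ with the dual of $X_{-r}$.

\subsection{Spectral coordinates}

\begin{itemize}
\item[(L1)] The essential spectrum $\sigma_e$ of $\Hc$ satisfies $\sigma_e=-\sigma_e\subset\im\R\setminus\{0\}$. There are finitely many nonzero eigenvalues. They lie in $\im\R\setminus\sigma_e$, are semisimple of finite multiplicity, and have Schwartz eigenfunctions.
\end{itemize}
Since $\Hc^*=-J^{-1}\Hc J$, the form $\Omega$ puts the eigenspaces of opposite nonzero eigenvalues in duality, and all other pairs of these eigenspaces are $\Omega$-orthogonal. Diagonalize the Hermitian form $\im\Omega(\xi,\overline\eta)$ on each eigenspace in the upper half plane, and replace $\xi$ by $\overline\xi$ when the sign is negative. This gives $\xi_1,\dots,\xi_{\mathbf n}$ with
\[
\Hc\xi_j=\im\ee_j\xi_j,\qquad\Omega(\xi_i,\overline\xi_j)=-\im\delta_{ij},\qquad\Omega(\xi_i,\xi_j)=0 .
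\]
Let $P_c$ be the $\Omega$-orthogonal projection whose kernel is spanned by $N_g(p_0)$ and the $\xi_j,\overline\xi_j$. We identify $R\in X_r$ with $(z,f)$, where
\[
R=z\cdot\xi+\overline z\cdot\overline\xi+f,\qquad f=P_cR .
\]
Then
\[
H_2(R):=\tfrac12\Omega(\Hc R,R)=\sum_j\ee_j|z_j|^2+\tfrac12\Omega(\Hc f,f).
\]
Note that $Q(R):=\Pi(R)-\Pi(f)$ extends to a continuous quadratic map on every $X_r$, $r\in\Z$. Our last hypothesis is the following.
\begin{itemize}
\item[(L2)] For $\kappa\notin\sigma_e$, the operator $\Hc-\kappa$ is invertible on the complexification of $P_cL^2$. The operators $R_\Hc(\kappa):=(\Hc-\kappa)^{-1}P_c$ and $R_\Hc(\kappa)\Diamond_j$ are bounded on each $\Sigma_r$, $r\ge1$.
\end{itemize}

\begin{remark}\label{rem:hyp}
The labels above are ours, and all the hypotheses follow from those of \cite[Sects. 2 and 5]{Cu}, where $F(\zeta)=B(|\zeta|_1^2)$ and $X_0=N_g^\perp(\Hc_{p_0}^*)$. We read the last condition of (L4) in \cite{Cu} as excluding eigenvalues embedded in $\sigma_e$, which is how it is used there. We do not need the hypotheses of \cite{Cu} on regularized generators, nor the second identity in its (C3), nor its nonresonance condition (L5).
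\end{remark}

\subsection{Slices and reduction of order}

\begin{definition}\label{def:slice}
A \emph{slice of order $r$} is a map $U(p,R)=R+\Psi(p,R)$, where $\Psi$ is smooth from a neighborhood of $(p_0,0)$ in $\R^{n_0}\times X_{-r}$ to $\Sigma_r$, such that for all $p$, $j$ and $Y$
\begin{equation}\label{eq:slice}
U(p,0)=\Phi_p,\qquad\partial_R\Psi(p_0,0)=0,\qquad
\Omega\big(\partial_{p_j}\Phi_p,\partial_RU(p,0)Y\big)=0 .
\end{equation}
\end{definition}

The usual modulation ansatz $\widehat U(p,R):=\Phi_p+P(p)R$ is a slice of every order.

We fix integers $k\ge3\dd$ and $m\ge2$, as large as we please, and set
\[
r_0:=k+(m+2)\dd,\qquad
\U^s_\epsilon:=\{R\in X_s:\ \|R\|_{-k}+|\Pi(R)|<\epsilon\}\quad(s\ge\dd).
\]
The letters $U,U'$ always denote slices of order at least $r_0$, and $\epsilon>0$ is always sufficiently small. Elements of $\U^s_\epsilon$ need not be small in $X_s$.

\begin{lemma}\label{lem:red}
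Let $U$ have order $r$. There is a smooth function $\mathsf p(\pi,R)$, defined near $(p_0,0)$ in $\R^{n_0}\times X_{\dd-r}$, such that for $p,\pi$ near $p_0$ and for $R\in X_\dd$ small in $X_{\dd-r}$
\begin{equation}\label{eq:red}
\Pi(U(p,R))=\pi+\Pi(f)\iff p=\mathsf p(\pi,R).
\end{equation}
The map $W(\pi,R):=U(\mathsf p(\pi,R),R)$ is a slice of order $r-\dd$.
\end{lemma}

\begin{proof}
The map $U-f$ is smooth with values in $\Sigma_r$. Hence
\[
\Pi(U)-\Pi(f)=\Pi(U-f)+\langle\Diamond(U-f),f\rangle
\]
extends smoothly to a neighborhood of $(p_0,0)$ in $\R^{n_0}\times X_{\dd-r}$. It equals $p$ at $R=0$. Its $R$-derivative at $(p_0,0)$ is $\langle\Diamond\Phi,\cdot\rangle$, which vanishes on $X_{\dd-r}$. The implicit function theorem gives $\mathsf p$, with $\mathsf p(\pi,0)=\pi$ and $\partial_R\mathsf p(p_0,0)=0$. These two identities and (B2) give \eqref{eq:slice} for $W$.
\end{proof}

The \emph{chart} of $U$ is the map
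\[
w(R):=W(p_0-\Pi(f),R).
\]
It is smooth from $\U^s_\epsilon$ to $\Sigma_s$ for $\dd\le s\le k$. By \eqref{eq:red}, $w(R)$ is the unique point $U(p,R)$, with $p$ near $p_0$, at which $\Pi=p_0$. We use $W',w'$ and $\widehat w$ for the objects attached to $U'$ and $\widehat U$. The coordinates of \cite{Cu} on the level set $\Pi=p_0$ are given by $u=T_\tau\widehat w(\widehat R)$, and the Hamiltonian to be normalized is
\[
K:=E\circ\widehat w-E(\Phi).
\]

\begin{lemma}[Modulation]\label{lem:mod}
For $V$ near $\Phi$ in $\Sigma_{-k}$, the equation $T_qV=U(p,R)$ has a unique solution $(q,p,R)$ near $(0,p_0,0)$ in $\R^{2n_0}\times X_{-r_0}$, and the solution is $C^m$ in $V$. Moreover $R=T_q(V+\sigma(V))$, where $\sigma$ is $C^m$ with values in $\Sigma_{k+\dd}$.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, $T_qV-U(p,R)$ is a $C^m$ function with values in $\Sigma_{-r_0}$. Its differential in $(q,p,R)$ at the base point is the isomorphism
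$(\delta q,\delta p,Y)\mapsto\delta q\cdot J\Diamond\Phi-\delta p\cdot\partial_p\Phi_{p_0}-Y$.
Apply the implicit function theorem, set $\sigma(V)=-T_{-q}\Psi(p,R)$, and use \eqref{eq:T} again.
\end{proof}

\begin{definition}\label{def:adm}
A map $\Ff$ is \emph{admissible} if it is continuous from $\U^s_\epsilon$ to $\U^s_{C\epsilon}$ for $\dd\le s\le k$ and all small $\epsilon$, and if
\begin{equation}\label{eq:adm}
\Ff(R)=e^{Jq(\Pi(R),R)\cdot\Diamond}\big(R+\bS(\Pi(R),R)\big).
\end{equation}
Here $(q,\bS)$ is required to be $C^m$ from a neighborhood of $0$ in $\R^{n_0}\times X_{-k}$ to $\R^{n_0}\times\Sigma_{k+\dd}$, with
\begin{equation}\label{eq:admest}
|q(\varrho,R)|\le C\|R\|_{-k}^2,\qquad
\|\bS(\varrho,R)\|_{k+\dd}\le C(|\varrho|+\|R\|_{-k})\|R\|_{-k}.
\end{equation}
\end{definition}

All our changes of variables come from the next lemma.

\begin{lemma}\label{lem:trans}
For any $U,U'$ there is an admissible map $\Ff$, the \emph{transition from $U'$ to $U$}, such that
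\begin{equation}\label{eq:trans}
w(\Ff(R))=T_{q(\Pi(R),R)}\,w'(R).
\end{equation}
On sufficiently small sets $\U^\dd_\epsilon$, the composition of two consecutive transitions is the transition between the outer slices. In particular $\Ff$ has an admissible inverse.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:mod} for $U$ to $V=W'(\pi,R)$, where $\pi=p_0-\varrho+Q(R)$. We obtain $C^m$ functions $q$, $p$ and $\bS:=V-R+\sigma(V)$ of $(\varrho,R)$ with
\begin{equation}\label{eq:trans1}
T_qW'(\pi,R)=U\big(p,T_q(R+\bS)\big).
\end{equation}
At $R=0$, uniqueness gives $q=0$, $p=\pi$ and $\bS=0$. Differentiating \eqref{eq:trans1} at $R=0$ in a direction $Y$, we get
\[
\delta q\cdot J\Diamond\Phi_\pi+\partial_RW'(\pi,0)Y
=\delta p\cdot\partial_p\Phi_\pi+\partial_RU(\pi,0)(Y+\delta\bS),
\]
with $\delta\bS\in X_{k+\dd}$. Pair this by $\Omega$ with $\partial_{p_j}\Phi_\pi$. Then \eqref{eq:slice}, \eqref{eq:pair} and (B2) give $\delta q=0$. If also $\varrho=0$, the equation becomes $0=\delta p\cdot\partial_p\Phi_{p_0}+\delta\bS$, so $\delta\bS=0$. Taylor's formula now yields \eqref{eq:admest}.

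Put $\varrho=\Pi(R)$, so that $V=w'(R)$, and define $\Ff$ by \eqref{eq:adm}. Its mapping properties follow from \eqref{eq:admest}, the strong continuity of $T_q$, and
$\Pi(\Ff(R))=\Pi(R)+\langle\Diamond\bS,R\rangle+\Pi(\bS)$.
The left side of \eqref{eq:trans1} has momentum $p_0$, so the right side is $w(\Ff(R))$. This proves \eqref{eq:trans}. By the uniqueness in Lemma \ref{lem:mod}, a relation \eqref{eq:trans} with small $q$ determines $\Ff(R)$. This gives the last two claims.
\end{proof}

\section{Darboux Theorem}\label{sec:darboux}

\subsection{An explicit canonical slice}

In this section we sum over repeated indexes. Set
\[
v_j:=J\Diamond_j\Phi,\qquad\alpha_j(p):=\Omega(v_j,\Phi_p).
\]
By \eqref{eq:pair}, $\partial_p\alpha(p_0)$ is the identity. So $\alpha$ is a local coordinate system on $\mathcal O$, and $\partial_{\alpha_j}$ makes sense. On the Hilbert space $\R^{n_0}\times X_0$ consider the degenerate constant form
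\[
\Omega_0\big((\delta p,Y),(\delta p',Y')\big):=\Omega(Y,Y').
\]
We also write $\Omega_0$ for the restriction of $\Omega$ to $X_0$.

\begin{definition}
A slice $U$ is \emph{canonical} if, for $R\in X_0$,
\[
\Omega(v_j,U(p,R))=\alpha_j(p)\ \text{ for all $j$},\qquad U^*\Omega=\Omega_0 .
\]
\end{definition}

The identity $U^*\Omega=\Omega_0$, evaluated at $R=0$, contains the third condition in \eqref{eq:slice}. So that condition need not be checked separately below.

Let $V(p,R)$ be any smooth $L^2$-valued map with $\Omega(v_j,V)=\alpha_j(p)$, and let $\beta_j(p,R)$ be smooth functions. We have $\Omega(v_i,v_j)=0$ and $\Omega(v_j,dV)=d\alpha_j$. Therefore $\Omega(v_j,V+\beta\cdot v)=\alpha_j(p)$ and, by bilinearity,
\begin{equation}\label{eq:shear}
(V+\beta\cdot v)^*\Omega=V^*\Omega+d\beta_j\wedge d\alpha_j .
\end{equation}

\begin{lemma}\label{lem:darboux}
The following is a canonical slice of every order:
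\begin{equation}\label{eq:U1}
U^{(1)}(p,R):=\Phi_p+R+\Omega(\partial_{\alpha_j}\Phi_p,R)\,v_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\Phi_p+R$ and $\beta_j=\Omega(\partial_{\alpha_j}\Phi_p,R)$. Since $R$ is $\Omega$-orthogonal to $N_g(p_0)$, we have $\Omega(v_j,V)=\alpha_j(p)$ and $\beta(p_0,R)=0$. In particular the first two conditions in \eqref{eq:slice} hold. By (B2) and the symmetry of $\partial_{\alpha_i}\partial_{\alpha_j}\Phi_p$,
\[
V^*\Omega=\Omega_0+d\alpha_j\wedge\Omega(\partial_{\alpha_j}\Phi_p,dR)=\Omega_0-d\beta_j\wedge d\alpha_j .
\]
Now use \eqref{eq:shear}.
\end{proof}

\subsection{Flows}

Let $n\ge r_0$ and $\ell\ge2$. Let $\chi(p,\cdot)$ be a continuous real homogeneous polynomial of degree $\ell$ on $X_{-n}$, depending smoothly on $p$. If $\ell=2$, assume $\chi(p_0,\cdot)=0$. Define its Hamiltonian vector field \emph{at fixed $p$} by $\Omega(X_\chi,Y)=\partial_R\chi\,Y$. This is a continuous polynomial map of degree $\ell-1$ from $X_{-n}$ to $X_n$.

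Since $R=0$ is a rest point, the flow $\gamma^t_p$ of $X_\chi$ exists for $|t|\le1$ and $(p,R)$ near $(p_0,0)$ in $\R^{n_0}\times X_{-n}$. The map $\gamma_p^tR-R=\int_0^tX_\chi(p,\gamma_p^sR)\,ds$ is smooth with values in $X_n$. Put
\[
\gamma_p:=\gamma_p^1,\qquad
\beta_j(p,R):=\int_0^1(\partial_{\alpha_j}\chi)(p,\gamma_p^tR)\,dt .
\]
Both $\gamma_p^tR$ and $\partial_p\gamma_p^tR$ vanish at $R=0$. So homogeneity gives
\begin{equation}\label{eq:flowest}
\|\gamma_pR-R\|_n+\|\partial_p\gamma_pR\|_n\le C\|R\|_{-n}^{\ell-1},\qquad
|\beta(p,R)|\le C\|R\|_{-n}^{\ell}.
\end{equation}

\begin{lemma}\label{lem:flow}
If $U$ is a canonical slice of order at least $n$, then
\begin{equation}\label{eq:step}
U'(p,R):=U(p,\gamma_pR)+\beta(p,R)\cdot v
\end{equation}
is a canonical slice of order $n$.
\end{lemma}

\begin{proof}
The map $U'-R$ is smooth with values in $\Sigma_n$, and $U'(p,0)=\Phi_p$. The differential of $\gamma_{p_0}$ at $0$ is the identity, also for $\ell=2$, so the second condition in \eqref{eq:slice} holds.

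The field $Z=(0,X_\chi)$ is smooth on an open set of $\R^{n_0}\times X_0$. Its flow $\Gamma^t(p,R)=(p,\gamma_p^tR)$ preserves $\alpha$, and
$i_Z\Omega_0=d\chi-\partial_{\alpha_j}\chi\,d\alpha_j$. Cartan's formula gives
\[
\Gamma^{1*}\Omega_0=\Omega_0+\int_0^1\Gamma^{t*}d\,i_Z\Omega_0\,dt=\Omega_0-d\beta_j\wedge d\alpha_j .
\]
Now use \eqref{eq:shear} with $V=U\circ\Gamma^1$.
\end{proof}

\subsection{The reduced system}

If $U$ is canonical, then its chart satisfies
\begin{equation}\label{eq:chart}
w^*\Omega=\Omega_0 .
\end{equation}
Indeed, $w$ is obtained from $U$ by substituting a function of $R$ for $p$, and $\Omega_0$ does not involve $dp$.

Next, let $\tau$ and $V$ be $C^1$ maps with values in $\R^{n_0}$ and $\Sigma_{2\dd}$. From $\Omega(J\Diamond_jV,\cdot)=d\Pi_j(V)$ and $\Omega(J\Diamond_iV,J\Diamond_jV)=0$ we get
\begin{equation}\label{eq:orbit}
(T_\tau V)^*\Omega=d\tau_j\wedge d(\Pi_j\circ V)+V^*\Omega .
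\end{equation}
So for canonical $U$, in the coordinates $u=T_\tau U(p,R)$ the form $\Omega$ equals $d\tau_j\wedge d\Pi_j+\Omega_0$. This is the model form of the Darboux theorem of \cite{Cu}.

Finally, a transition $\Ff$ is $C^1$ from $\U^{3\dd}_\epsilon$ to $X_\dd$, by \eqref{eq:T}. Since $\Pi\circ w'$ is constant, \eqref{eq:trans} and \eqref{eq:orbit} give
\begin{equation}\label{eq:transsymp}
\Ff^*(w^*\Omega)=w'^*\Omega\quad\text{on }\U^{3\dd}_\epsilon .
\end{equation}

\begin{lemma}\label{lem:eq}
Let $U$ be canonical, let $\Ff$ be the transition from $U$ to $\widehat U$, and let $H:=K\circ\Ff=E\circ w-E(\Phi)$. Let $u\in C^1(I,L^2)$ be a solution of \eqref{eq:sys} on an interval $I$, of the form
\begin{equation}\label{eq:sol}
u(t)=T_{\tau(t)}\widehat w(\widehat R(t)),\qquad\text{$\tau$ continuous,}\quad\widehat R(t)\in\U^\dd_\epsilon .
\end{equation}
Then $R=\Ff^{-1}(\widehat R)$ belongs to $C^1(I,X_{-r_0})$, we have $\dot R(t)\in X_0$, and
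\begin{equation}\label{eq:ham}
\dot z_j=\im\,\partial_{\overline z_j}H,\qquad\dot f=J\nabla_fH .
\end{equation}
Here $J\nabla_fH$ is the vector in the range of $P_c$ that represents $\partial_fH$ through $\Omega$.
\end{lemma}

\begin{proof}
Fix $t_0$. By invariance we may assume $\tau(t_0)=0$. For $t$ near $t_0$, \eqref{eq:trans} for $\Ff^{-1}$ gives $T_\theta u=w(R)=U(p,R)$, with $\theta(t)$ and $p(t)-p_0$ small. By Lemma \ref{lem:mod}, $(\theta,p,R)$ is a $C^1$ function of $t$. Differentiating in $\Sigma_{-r_0}$ and using (A2), we obtain
\[
\dot\theta\cdot J\Diamond w+J\nabla E(w)=dU(\dot p,\dot R)=\dot R+d\Psi(\dot p,\dot R).
\]
This shows that $\dot R\in X_0$. For $Y\in X_\dd$, pair the equation by $\Omega$ with $dw\,Y$, which is of the form $dU(\delta p,Y)$. Since $U^*\Omega=\Omega_0$, we get
\[
\dot\theta\cdot d(\Pi\circ w)Y+dH\,Y=\Omega(\dot R,Y).
\]
The first term vanishes because $\Pi\circ w=p_0$. What is left is \eqref{eq:ham}.
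\end{proof}

\section{Pullback of the Hamiltonian}\label{sec:pullback}

Let $U$ be a slice, and write its order as $n+2\dd$, so that $n\ge k$. We consider the action on the slice,
\begin{equation}\label{eq:A}
\begin{aligned}
A(\pi,R)&:=\Ec_\pi(W(\pi,R))-\Ec_\pi(\Phi_\pi)\\
&\phantom{:}=E(W(\pi,R))-E(\Phi_\pi)-\lambda(\pi)\cdot\Pi(f).
\end{aligned}
\end{equation}
The second line follows from \eqref{eq:red}. The function $A$ is smooth near $(p_0,0)$ in $\R^{n_0}\times X_\dd$. Denote by $A_i$ its Taylor term of degree $i$ in $R$. Since $d\Ec_\pi(\Phi_\pi)=0$ and $W$ satisfies \eqref{eq:slice},
\begin{equation}\label{eq:A012}
A_0=A_1=0,\qquad A_2(p_0,\cdot)=H_2 .
\end{equation}

Taylor's formula in $\zeta$, with integral remainder, gives
\[
F(y+\zeta)-F(\zeta)=F(y)+F'(y)\zeta+\sum_{i=2}^4g_i(y)\zeta^i+g_5(y,\zeta)\zeta^5 .
\]
The $g_i$ are smooth, tensor valued, and vanish at $y=0$, and $g_2=F''/2$. Moreover $\partial_yg_5$ and all its derivatives are bounded. Substitute $\zeta=f(x)$ and $y=\Xi(x)$, where
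\[
\Xi(\pi,R):=W(\pi,R)-f
\]
is smooth from a neighborhood of $(p_0,0)$ in $\R^{n_0}\times X_{-n}$ to $\Sigma_{n+\dd}$. We obtain the exact identity
\begin{equation}\label{eq:split}
A(\pi,R)=\tfrac12\langle L_\pi f,f\rangle+h(\pi,R)+\mathcal N(\pi,R),
\end{equation}
where
\begin{align*}
h&:=E(\Xi)-E(\Phi_\pi)+\langle\nabla E(\Xi),f\rangle,\\
\mathcal N&:=\langle g_2(\Xi)-g_2(\Phi_\pi),f^2\rangle+\sum_{i=3}^4\langle g_i(\Xi),f^i\rangle+\int g_5(\Xi,f)f^5\,dx+E_P(f).
\end{align*}
The function $h$ is smooth near $(p_0,0)$ in $\R^{n_0}\times X_{-n}$, and $\mathcal N=O(\|R\|_\dd\|f\|_\dd^2)$ as $R\to0$ in $X_\dd$. Therefore
\begin{equation}\label{eq:Ah}
\begin{gathered}
A_2=\tfrac12\langle L_\pi f,f\rangle+h_2,\\
\text{$A$ and $h$ have the same Taylor terms of degree at most $1$ in $f$.}
\end{gathered}
\end{equation}

The expansion of \cite[Lemma 5.4]{Cu} now follows for every slice.

\begin{lemma}\label{lem:exp}
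Fix $\bN\ge1$. On $\U^\dd_\epsilon$, and with $\varrho=\Pi(f)$, the function $H=E\circ w-E(\Phi)$ satisfies
\begin{equation}\label{eq:exp}
H=\psi(\varrho)+H_2'+\mathcal R^{1,2}(\varrho,f)+\sum_{i=-1}^4\bR_i,
\end{equation}
where
\begin{align*}
H_2'&=\sum_{\substack{|\mu+\nu|=2\\ \ee\cdot(\mu-\nu)=0}}a_{\mu\nu}(\varrho)\zz+\tfrac12\Omega(\Hc f,f),\\
\bR_{-1}&=\sum_{\substack{|\mu+\nu|=2\\ \ee\cdot(\mu-\nu)\ne0}}a_{\mu\nu}(\varrho)\zz+\sum_{|\mu+\nu|=1}\zz\,\Omega(G_{\mu\nu}(\varrho),f),\\
\bR_0&=\sum_{3\le|\mu+\nu|\le2\bN+1}a_{\mu\nu}(\varrho)\zz,\\
\bR_1&=\sum_{2\le|\mu+\nu|\le2\bN}\zz\,\Omega(G_{\mu\nu}(\varrho),f),\qquad
\bR_2=\langle\mathbf B_2(\varrho),f^2\rangle,\\
\bR_3&=\sum_{|\mu+\nu|=2\bN+2}a_{\mu\nu}(z,\varrho)\zz+\sum_{|\mu+\nu|=2\bN+1}\zz\,\Omega(G_{\mu\nu}(z,\varrho),f),\\
\bR_4&=\sum_{i=2}^4\langle B_i(R,\varrho),f^i\rangle+\int B_5(x,R,f(x),\varrho)f^5(x)\,dx+\widehat\bR_2(R,\varrho)+E_P(f).
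\end{align*}
With $\varrho$ regarded as an independent variable, the following hold.
\begin{itemize}
\item[(1)] The scalar functions $\psi,a_{\mu\nu},\mathcal R^{1,2},\widehat\bR_2$ and the $\Sigma_k$-valued functions $G_{\mu\nu}$, $\mathbf B_2$, $B_i$ are smooth for $(\varrho,R)$ near $0$ in $\R^{n_0}\times X_{-k}$. The derivatives of order at most $m$ of $B_5(\cdot,R,\zeta,\varrho)$ in $(R,\zeta,\varrho)$ are bounded in $\Sigma_k$, uniformly in $\zeta\in\R^{2N}$. Also $\overline a_{\mu\nu}=a_{\nu\mu}$ and $\overline G_{\mu\nu}=G_{\nu\mu}$.
\item[(2)] We have $\psi(\varrho)=O(|\varrho|^2)$, $\mathbf B_2(0)=0$ and $B_2(0,\varrho)=0$. At $\varrho=0$ we have $H_2'=H_2$ and $\bR_{-1}=0$.
\item[(3)] We have $|\mathcal R^{1,2}|\le C|\varrho|\,\|f\|_{-k}^2$ and $|\widehat\bR_2|\le C(|z|+\|f\|_{-k})\|f\|_{-k}^2$.
\item[(4)] The $a_{\mu\nu}(\varrho)$ and $G_{\mu\nu}(\varrho)$ are the corresponding Taylor coefficients of $A(p_0-\varrho,\cdot)$.
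\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi=p_0-\varrho$. By \eqref{eq:A} and \eqref{eq:split},
\[
H=\psi(\varrho)+\tfrac12\Omega(\Hc f,f)+\langle\mathbf B_2(\varrho),f^2\rangle+h(\pi,R)+\mathcal N(\pi,R),
\]
where $\psi(\varrho)=E(\Phi_\pi)-E(\Phi)+\lambda(p_0)\cdot\varrho$ and $\mathbf B_2(\varrho)=g_2(\Phi_\pi)-g_2(\Phi)$. We have $\psi=O(|\varrho|^2)$ because $\nabla_pE(\Phi_p)=\lambda(p)$. The term $\mathcal N$ is $\bR_4-\widehat\bR_2$, and its coefficients have the stated properties by \eqref{eq:nem} and $\Xi(\pi,0)=\Phi_\pi$. Next write
\[
h(\pi,z,f)=h(\pi,z,0)+\partial_fh(\pi,z,0)f+\tfrac12\partial_f^2h(\pi,0,0)(f,f)+\widehat\bR_2 ,
\]
where
\[
\widehat\bR_2=\int_0^1(1-t)\big[\partial_f^2h(\pi,z,tf)-\partial_f^2h(\pi,0,0)\big](f,f)\,dt .
\]
Call the third term $\mathcal R^{1,2}$. Expand the first two in $(z,\overline z)$, up to degrees $2\bN+1$ and $2\bN$ respectively, with integral remainders. This gives the sums in $H_2',\bR_{-1},\bR_0,\bR_1,\bR_3$. Their regularity follows from that of $h$ on $X_{-n}$, and their symmetries from the reality of $h$. By \eqref{eq:A012} and \eqref{eq:Ah} we have (4), as well as $h_0=h_1=0$ and $h_2(p_0,R)=\sum_j\ee_j|z_j|^2$. These give the rest of (2) and (3).
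\end{proof}

The next lemma shows that in a step \eqref{eq:step} the variable $\pi$ acts as an external parameter.

\begin{lemma}\label{lem:passive}
Let $U,U'$ be as in Lemma \ref{lem:flow}, with actions $A,A'$. For each $\pi$ near $p_0$,
\[
A'(\pi,R)=A(\pi,\gamma_\pi R)+O(\|R\|_\dd^{\ell+1})\quad\text{as $R\to0$ in $X_\dd$}.
\]
\end{lemma}

\begin{proof}
Write $O_i$ for a quantity that is $O(\|R\|_\dd^i)$ in $\R$, $\R^{n_0}$ or $\Sigma_\dd$. Let $p=\mathsf p'(\pi,R)=\pi+O_1$, and let $R_1=\gamma_\pi R=R+O_{\ell-1}$ and $f_1=P_cR_1$. By \eqref{eq:flowest}, $\gamma_pR=R_1+O_\ell$ and $\beta=O_\ell$. Hence
\[
W'(\pi,R)=U'(p,R)=U(p,R_1)+O_\ell .
\]
Apply $\Pi$. We have $\Pi(W'(\pi,R))=\pi+\Pi(f)$ and $\Pi(f_1)=\Pi(f)+O_\ell$, so
\[
\Pi(U(p,R_1))=\pi_1+\Pi(f_1)\quad\text{with }\pi_1=\pi+O_\ell .
\]
By \eqref{eq:red}, this says that $U(p,R_1)=W(\pi_1,R_1)$. Therefore
\[
W'(\pi,R)=W(\pi,R_1)+O_\ell .
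\]
On the segment joining these two points $d\Ec_\pi$ has norm $O_1$, because both points are $\Phi_\pi+O_1$ and $d\Ec_\pi(\Phi_\pi)=0$. So the two values of $\Ec_\pi$ differ by $O_{\ell+1}$.
\end{proof}

\section{Birkhoff normal forms}\label{sec:birkhoff}

\subsection{Homological equations}

\begin{definition}
Set $\kappa_{\mu\nu}=\im\,\ee\cdot(\mu-\nu)$. A monomial $a\zz$ is in \emph{normal form} if $\kappa_{\mu\nu}=0$. A monomial $\zz\,\Omega(G,f)$, with $G=P_cG$, is in normal form if $\kappa_{\mu\nu}\in\sigma_e$.
\end{definition}

For a real function $g$ that is smooth near $0$ in $X_\dd$, let $[g]_\ell$ be the sum of its Taylor monomials of these two types that have total degree $\ell$ and are not in normal form.

Let $U$ be a slice of order $n+2\dd$, with $n\ge r_0$. Let $\mathcal Z_\ell$ be the real Banach space of the polynomials $[g]_\ell$ whose coefficients $G$ belong to $\Sigma_n$. For $\chi\in\mathcal Z_\ell$, the bracket $\{H_2,\chi\}:=dH_2(X_\chi)=-d\chi(\Hc R)$ is obtained from $\chi$ by the substitutions
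\[
a_{\mu\nu}\mapsto-\kappa_{\mu\nu}a_{\mu\nu},\qquad G_{\mu\nu}\mapsto(\Hc-\kappa_{\mu\nu})G_{\mu\nu}.
\]
On the polynomials $[g]_\ell$ with coefficients in $L^2$, define $\mathcal G$ by
\[
a_{\mu\nu}\mapsto-a_{\mu\nu}/\kappa_{\mu\nu},\qquad G_{\mu\nu}\mapsto R_\Hc(\kappa_{\mu\nu})G_{\mu\nu}.
\]
This map preserves reality, since $\overline\kappa_{\mu\nu}=\kappa_{\nu\mu}$. By (L2) it is injective and bounded on $\mathcal Z_\ell$, and $\mathcal G\{H_2,\chi\}=\chi$.

\begin{lemma}\label{lem:hom}
Let $\ell\ge2$. There is a smooth map $\pi\mapsto\chi(\pi,\cdot)\in\mathcal Z_\ell$, defined near $p_0$ and vanishing at $p_0$ if $\ell=2$, whose time one flow $\gamma_\pi$ satisfies
\[
[A(\pi,\gamma_\pi\,\cdot\,)]_\ell=0 .
\]
The functions $A(\pi,\gamma_\pi\,\cdot\,)$ and $A(\pi,\cdot)$ have the same Taylor terms of degree less than $\ell$.
\end{lemma}

\begin{proof}
The time one flow of any $\chi\in\mathcal Z_\ell$ is $R\mapsto R+N_\chi(R)+O(\|R\|_\dd^\ell)$, where
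\[
N_\chi=X_\chi\ \text{ if }\ell\ge3,\qquad N_\chi=e^{X_\chi}-1\ \text{ if }\ell=2 .
\]
In both cases $N_\chi:X_{-n}\to X_n$ is a continuous homogeneous polynomial of degree $\ell-1$, depending smoothly on $\chi$. By \eqref{eq:A012}, composing $A(\pi,\cdot)$ with this flow does not change the terms of degree less than $\ell$. The term of degree $\ell$ becomes
\[
M(\pi,\chi):=A_\ell(\pi,R)+\partial_RA_2(\pi,R)N_\chi(R)+\delta_{\ell2}\,A_2(\pi,N_\chi(R)).
\]

We claim that $\mathcal F(\pi,\chi):=\mathcal G[M(\pi,\chi)]_\ell$ is smooth with values in $\mathcal Z_\ell$. By \eqref{eq:Ah},
\[
[M]_\ell=\big[h_\ell+\partial_Rh_2\,N_\chi+\delta_{\ell2}A_2(\pi,N_\chi)\big]_\ell+\big[\Omega(\Hc_\pi P_cN_\chi,f)\big]_\ell .
\]
The polynomial in the first bracket is continuous on $X_{-n}$ and smooth in $(\pi,\chi)$. So that bracket is smooth with values in $\mathcal Z_\ell$. The coefficients of the second bracket are $P_c\Hc_\pi c$, where $c\in\Sigma_n$ is a coefficient of the polynomial $P_cN_\chi(z,0)$. For $\kappa\notin\sigma_e$ we have
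\begin{align*}
R_\Hc(\kappa)\Hc_\pi={}&P_c+\kappa R_\Hc(\kappa)+R_\Hc(\kappa)J\big(F''(\Phi_\pi)-F''(\Phi)\big)\\
&-(\lambda(\pi)-\lambda(p_0))\cdot R_\Hc(\kappa)\Diamond J .
\end{align*}
By (L2) this operator is bounded on $\Sigma_n$ and smooth in $\pi$. This proves the claim.

Since $A_2(p_0,\cdot)=H_2$ and $[H_2]_2=0$,
\[
\mathcal F(p_0,\chi)=
\begin{cases}
\chi+\mathcal G[h(p_0,\cdot)]_\ell&\text{if }\ell\ge3,\\
\chi+O(\|\chi\|^2)&\text{if }\ell=2 .
\end{cases}
\]
Thus $\mathcal F(p_0,\cdot)$ has a zero at which its differential is the identity, and for $\ell=2$ this zero is $\chi=0$. The implicit function theorem and the injectivity of $\mathcal G$ complete the proof.
\end{proof}

\subsection{The Birkhoff normal forms}

\begin{theorem}\label{th:main}
Assume the hypotheses of Sect.~\ref{sec:setup}. Fix $p_0\in\mathcal O$ and integers $\bN\ge1$, $k\ge3\dd$, $m\ge2$. There are $\epsilon>0$ and admissible maps $\Ff_1,\phi_2,\dots,\phi_{2\bN+1}$ such that, for $2\le\ell\le2\bN+1$, the following hold with
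\[
\Ff^{(\ell)}:=\Ff_1\circ\phi_2\circ\dots\circ\phi_\ell,\qquad H^{(\ell)}:=K\circ\Ff^{(\ell)} .
\]
\begin{itemize}
\item[(1)] The map $\Ff^{(\ell)}$ is admissible and has an admissible inverse. On $\U^{3\dd}_\epsilon$ we have $\Ff_1^*(\widehat w^*\Omega)=\Omega_0$ and $\phi_\ell^*\Omega_0=\Omega_0$. The functions $q,\bS$ of $\phi_\ell$ satisfy $|q|\le C\|R\|_{-k}^\ell$ and $\|\bS\|_k\le C\|R\|_{-k}^{\ell-1}$.
\item[(2)] On $\U^\dd_\epsilon$ the Hamiltonian $H^{(\ell)}$ has the expansion \eqref{eq:exp}, with properties (1)--(3) of Lemma \ref{lem:exp}. In addition:
\begin{itemize}
\item[(i)] $\bR_{-1}=0$;
\item[(ii)] every nonzero term of $\bR_0$ with $|\mu+\nu|\le\ell$ is in normal form;
\item[(iii)] every nonzero term of $\bR_1$ with $|\mu+\nu|\le\ell-1$ is in normal form.
\end{itemize}
\item[(3)] Let $u\in C^1(I,L^2)$ be a solution of \eqref{eq:sys} with $\Pi(u)=p_0$ and with modulation coordinates as in \eqref{eq:sol}. Then the spectral coordinates $(z,f)$ of $(\Ff^{(\ell)})^{-1}(\widehat R(t))$ satisfy
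\[
\dot z_j=\im\,\partial_{\overline z_j}H^{(\ell)},\qquad\dot f=J\nabla_fH^{(\ell)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $1\le\ell\le2\bN+1$ let $r_\ell=r_0+2\dd(2\bN+1-\ell)$. We construct canonical slices $U^{(\ell)}$ of order $r_\ell$ whose actions satisfy
\begin{equation}\label{eq:ind}
[A^{(\ell)}(\pi,\cdot)]_i=0\quad\text{for $2\le i\le\ell$ and all $\pi$ near $p_0$}.
\end{equation}
For $\ell=1$ take the slice \eqref{eq:U1}. Given $U^{(\ell-1)}$, take $\chi$ from Lemma \ref{lem:hom} with $n=r_\ell$, and define $U^{(\ell)}$ by \eqref{eq:step}. It is canonical by Lemma \ref{lem:flow}, and it satisfies \eqref{eq:ind} by Lemmas \ref{lem:passive} and \ref{lem:hom}.

Let $\Ff_1$ be the transition from $U^{(1)}$ to $\widehat U$, and let $\phi_\ell$ be the transition from $U^{(\ell)}$ to $U^{(\ell-1)}$. By Lemma \ref{lem:trans}, $\Ff^{(\ell)}$ is the transition from $U^{(\ell)}$ to $\widehat U$. Hence $H^{(\ell)}=E\circ w^{(\ell)}-E(\Phi)$.

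Claim (2) now follows from Lemma \ref{lem:exp} and \eqref{eq:ind}. For (i), note that no monomial of $\bR_{-1}$ is in normal form, since $\pm\im\ee_j\notin\sigma_e$. Claim (3) is Lemma \ref{lem:eq}. The first two sentences of (1) follow from Lemma \ref{lem:trans}, \eqref{eq:chart} and \eqref{eq:transsymp}.

It remains to estimate $q$ and $\bS$ for $\phi_\ell$. In the proof of Lemma \ref{lem:trans} we have $q=q(V)$ and $R+\bS=V+\sigma(V)$. Here $V=V_0+\beta(p,R)\cdot v$, with $V_0=U^{(\ell-1)}(p,\gamma_pR)$ and $p$ near $p_0$. Since $V_0$ lies on the slice $U^{(\ell-1)}$, we have $q(V_0)=0$ and $V_0+\sigma(V_0)=\gamma_pR$. The maps $q$ and $\sigma$ of Lemma \ref{lem:mod} are Lipschitz near $\Phi$, so
\[
|q|+\|R+\bS-\gamma_pR\|_k\le C|\beta| .
\]
The estimates now follow from \eqref{eq:flowest}.
\end{proof}

\begin{remark}\label{rem:compare}
Take for $\bN$ the integer defined in \cite[(L4)]{Cu}. Then claim (2) is the conclusion of \cite[Theorem 6.4]{Cu}. There $\Ff_1$ and the $\phi_\ell$ are defined as time one maps of certain vector fields, while here they are transitions between slices. Claim (1) says that they have the same form, orders of vanishing and symplectic properties. Claims (1) and (3) give \cite[Theorem 6.5]{Cu}. The map of that theorem is $(\Ff^{(2\bN+1)})^{-1}$, and for its indexes one can take $s'=k$ and any $l,k'\ge k$. Its bound $\|\bS\|_{s'}\le C\epsilon\|\widehat R\|_{-k}$ is contained in \eqref{eq:admest}.
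\end{remark}

\section{The NLS and the nonlinear Dirac equation}

By Remark \ref{rem:hyp}, Theorem \ref{th:main} applies to the examples of \cite[Sect.~7]{Cu} under the assumptions made there.

For the NLS we have $\Diamond_j=J\partial_{x_j}$ for $j\le3$ and $\Diamond_4=1$. All the canonical slices lie in the affine space
\[
\Phi+X_0+\operatorname{span}\{\partial_{p_j}\Phi_{p_0}\}
\]
up to a displacement along $\partial_{x_1}\Phi,\partial_{x_2}\Phi,\partial_{x_3}\Phi$ and $J\Phi$. The construction never translates the unknown $f$. Translations enter only when two slices are compared, through Lemma \ref{lem:mod}.

For the Dirac equations of \cite{Cu} we have $n_0=1$ and $\Diamond=1$. Then $\alpha(p)=\langle\Phi_{p_0},\Phi_p\rangle$, and the Darboux step reduces to the formula
\[
U^{(1)}(p,R)=\Phi_p+R+\frac{\Omega(\partial_p\Phi_p,R)}{\langle\Phi_{p_0},\partial_p\Phi_p\rangle}\,J\Phi_{p_0}.
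\]

\end{document}
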